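\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipos}[teor]{Hypotheses}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The attractor of a state-dependent neural network]
{An elementary approach to the global attractor of a nonautonomous
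neural network with state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Elia, Maroto, N\'u\~nez and Obaya proved that an almost periodic neural
network with state-dependent delay has a connected global attractor, and
that this attractor is an exponentially attracting copy of the base if every
minimal set is exponentially stable. A short and self-contained proof of both
results is given, under the same hypotheses. The first one follows from an a
priori bound and a single Gronwall estimate. For the second one, the phase
space is covered by open sets on which the solutions approach each other
uniformly. No use is made of comparison of solutions, linearization, Lyapunov
exponents, or the theory of finite covers of the base.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
A nonautonomous differential equation with almost periodic coefficients can be
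studied together with all the limits of its time translates. The solutions of
this family define a skew-product semiflow over a compact minimal base, to
which the methods of topological dynamics apply: see Sell \cite{sell}, Sacker
and Sell \cite{sase}, and Cheban \cite{cheb}. The simplest long-term behavior
occurs when there is a global attractor which is the graph of a continuous
function on the base, that is, a copy of the base. Then each equation has one
almost periodic solution which attracts all the others.

Elia {\em et al.}~\cite{emno} carried out this analysis for a system of
state-dependent delay differential equations (SDDEs) which models two groups
of neurons. Their main result has two parts. Theorem 3.2 of \cite{emno} states
that there is a connected global attractor $\mA$. Theorem 3.7 of \cite{emno}
states that, if every minimal set is exponentially stable, then $\mA$ is a
copy of the base which attracts bounded sets at an exponential rate. The
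purpose of this paper is to give a simpler proof of both parts, with the same
hypotheses and all the conclusions.

The proof in \cite{emno}, which is the only one known to us, rests on a
considerable amount of previous theory. The first part uses the regularity and
compactness properties of the semiflow obtained by Maroto {\em et
al.}~\cite{mano1}, an extension to SDDEs of a comparison theorem of Smith
\cite{smit}, and a separate connectedness argument of Hale \cite{hale}. The
second part begins by translating exponential stability into the negativeness
of Lyapunov exponents, by means of the linearization theory of Maroto {\em et
al.}~\cite{mano2}. Theorem 5.9 and Corollary 5.7 of \cite{mano2}, which rely
on Sacker and Sell \cite{sase} and Novo {\em et al.}~\cite{noos}, then show
that there is only one minimal set, and that it is a finite cover of the base
with a flow extension. An analysis of alpha-limit sets identifies this cover
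with $\mA$. Finally, the Hausdorff continuity of its sections \cite{noos} is
used to follow the sheets along a segment and to show that there is just one.
Known results on the connectedness of the sections of an attractor (see
\cite{cheb}) would shorten this last step, but not the previous ones.

We replace all this by two observations. The first one is that, on a ball of
Lipschitz functions, the time-$r$ map (where $r$ is the maximum delay) is
continuous from the supremum norm to the Lipschitz norm. The ball is compact
and connected for the supremum norm. So there is a compact connected absorbing
set, and $\mA$ is a decreasing intersection of such sets.

The second one is the main point: the structure of the minimal sets need not
be known in advance. Say that a set {\em collapses\/} if the solutions which
start in it, over a common base point, approach each other uniformly. An
exponentially stable minimal set meets at least one collapsing open set. The
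points lying in no collapsing open set form a closed positively invariant set
which contains no minimal set, and which is therefore empty. By dividing
segments into small pieces we deduce that every bounded set collapses. And an
invariant set which collapses is a graph. The uniqueness of the minimal set
and its flow extension are thus consequences of the proof, instead of steps in
it.

Several ingredients have antecedents. Inequality \eqref{3.lipG} is the almost
Lipschitz property of Mallet-Paret {\em et al.}~\cite{mnp}. Sets of uniformly
Lipschitz functions with the supremum norm are a usual phase space for SDDEs,
as in Krisztin and Arino \cite{krar}, and the gain of regularity at time $r$
is used for the linearized equations in \cite{mano2}. The construction of an
attractor from a compact absorbing set is classical \cite{hale}. Collapsing
open sets are a uniform deterministic analogue of the asymptotic stability on
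an open set of Flandoli {\em et al.}~\cite{fgs}, and Newman \cite{newm} gives
criteria for the synchronization of random systems which require stability
only on a minimal set. The proof of Proposition \ref{3.collapse}(i) is a
finite version of the category argument which provides continuity points of
semicontinuous maps (Fort \cite{fort}). Passing from local to global
contraction along chains goes back at least to Edelstein \cite{edel}. The idea
of joining two points of a section by a segment, and the final computation in
Theorem \ref{3.copy}(iii), are already in \cite{emno}.

The paper has two more sections. Section \ref{sec2} contains the definitions
and the textbook facts that we use. In Section \ref{sec3} we describe the
model, construct the semiflow, and prove the two results, which are Theorems
\ref{3.att} and \ref{3.copy}. No result of \cite{emno,mano1,mano2} is used.
The pullback attractors, the bounds for Lyapunov exponents and the numerical
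experiments of \cite{emno} are not treated here.

\section{Basic notions and properties}\label{sec2}
Let $(t,\w)\mapsto\wt$ be a continuous flow on a compact metric space $\W$. We
assume that it is {\em minimal\/}: every positive semiorbit is dense. Let $X$
be a Banach space, write $B_c:=\{x\in X\,|\;\n{x}\le c\}$, and give
$\W\times X$ the distance $d_\W(\w,\bar\w)+\n{x-\bar x}$. By a {\em
skew-product semiflow\/} we mean a family of continuous maps
\[
 \zeta_t\colon\W\times X\to\W\times X\,,\quad
 (\w,x)\mapsto(\wt,u(t,\w,x))\,,\qquad t\ge0\,,
\]
with $\zeta_0=\text{Id}$ and $\zeta_{t+s}=\zeta_t\circ\zeta_s$. Continuity in
$t$, which can fail for SDDEs, is not required.

The {\em sections\/} of $\mS\subseteq\W\times X$ are the sets
$\mS_\w:=\{x\,|\;(\w,x)\in\mS\}$. The set $\mS$ is {\em positively
invariant\/} if $\zeta_t(\mS)\subseteq\mS$ for all $t\ge0$, and {\em
invariant\/} if equality always holds. It {\em admits a flow extension\/} if
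there is a continuous flow on $\mS$ which coincides with $\zeta$ for $t\ge0$.
A {\em minimal set\/} is a nonempty compact positively invariant set having no
proper subset with these properties. A {\em copy of the base\/} is an
invariant set which is the graph of a continuous map $\W\to X$.

\begin{defi}
A set $\mS$ is {\em absorbing\/} if for each bounded set $\mB$ we have
$\zeta_t(\mB)\subseteq\mS$ for all large enough $t$. It {\em attracts bounded
sets\/} if its $\varepsilon$-neighborhood is absorbing for every
$\varepsilon>0$. The semiflow is {\em bounded dissipative\/} if some bounded
set attracts bounded sets, and a {\em global attractor\/} is a compact
invariant set which does so.
\end{defi}
There is at most one global attractor, since two of them attract, and hence
contain, each other.

\begin{defi}\label{2.stable}
A minimal set $\mM$ is {\em exponentially stable\/} if there are $\delta_0>0$,
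$k\ge1$ and $\alpha>0$ such that
\[
 \n{u(t,\w,x)-u(t,\w,\bar x)}\le k\,e^{-\alpha t}\,\n{x-\bar x}
\]
whenever $t\ge0$, $(\w,\bar x)\in\mM$, and $x\in X$ satisfies
$\n{x-\bar x}<\delta_0$.
\end{defi}

\begin{notas}\label{2.notas}
1.~A nonempty compact positively invariant set contains a minimal set, by
Zorn's lemma. All its sections are nonempty, since its projection on $\W$ is
closed and contains a positive semiorbit.

2.~Let $(K_n)$ be a decreasing sequence of nonempty compact subsets of a
metric space, with intersection $K$. Then $K$ is nonempty and compact, each
open set $U\supseteq K$ contains some $K_n$, and $h(K)=\bigcap_n h(K_n)$ for
each continuous map $h$ into a metric space. (Apply the finite intersection
property to the sets $K_n$, $K_n\setminus U$ and $K_n\cap h^{-1}(p)$,
respectively.) If every $K_n$ is connected, so is $K$: two disjoint open sets
separating $K$ would separate some $K_n$.
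\end{notas}

\subsection{A basic fact on delay equations}
Fix $r>0$ and let $|\cdot|$ be the Euclidean norm. We denote by $C$ the space
$C([-r,0],\R^2)$ with the supremum norm $\n{\cdot}_C$. From now on,
$X:=W^{1,\infty}([-r,0],\R^2)$ is the space of Lipschitz functions, with norm
\[
 \n{x}:=\max\{\n{x}_C,\n{\dot x}_{L^\infty}\}\,.
\]
Thus $B_c$ consists of the $c$-Lipschitz functions bounded by $c$. We write
$y_t(s):=y(t+s)$ for $s\in[-r,0]$. The only result on delay equations that we
quote is the classical theorem of existence and continuation: see Sections 2.2
and 2.3 of \cite{havl}.

\begin{teor}\label{2.peano}
Let $h\colon\R\times C\to\R^2$ be continuous and bounded on bounded sets, and
let $x\in C$. Then the problem $\dot y(t)=h(t,y_t)$ for $t\ge0$, $y_0=x$, has
at least one noncontinuable solution $y\colon[-r,\gamma)\to\R^2$, with
$0<\gamma\le\infty$. If such a solution is bounded, then $\gamma=\infty$.
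\end{teor}

\section{The long-term dynamics}\label{sec3}
The neural network studied in \cite{emno} is the following system for
$y=(y_1,y_2)$:
\begin{equation}\label{3.model0}
\left\{\begin{aligned}
 \dot y_1(t)&=-a_1^0(t)\,y_1(t)+b_1^0(t)f(y_1(t))\\
 &\qquad+c_1^0(t)\,g(y_2(t-\tau(y(t))))+I_1^0(t)\,,\\
 \dot y_2(t)&=-a_2^0(t)\,y_2(t)+b_2^0(t)f(y_1(t-\tau(y(t))))\\
 &\qquad+c_2^0(t)\,g(y_2(t))+I_2^0(t)\,.
\end{aligned}\right.
\end{equation}
Our assumptions are those of that paper.

\begin{hipos}\label{3.hipos}
The map
$l_0:=(a_1^0,b_1^0,c_1^0,I_1^0,a_2^0,b_2^0,c_2^0,I_2^0)\colon\R\to\R^8$ is
almost periodic, and $a_1^0$ and $a_2^0$ are bounded below by a constant
$\delta>0$. The maps $\tau\colon\R^2\to[0,r]$ and $f,g\colon\R\to[-1,1]$ are
$C^1$, with $0\le\dot f\le1$ and $0\le\dot g\le1$.
\end{hipos}

\subsection{The hull and the semiflow}
Let $\W$ be the {\em hull\/} of $l_0$, i.e., the closure of the set of its
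translates for the uniform convergence on compact sets, and let
$(\wt)(s):=\w(t+s)$. The hull of an almost periodic function is a compact
metric space on which this flow is continuous and minimal: see \cite{sell}. It
is connected, being the closure of an orbit.

We denote the eight components of $\w(0)$ by $a_1(\w),b_1(\w),\ldots,I_2(\w)$
and define, for $(\w,x)\in\W\times C$,
\begin{align*}
 H(\w,x)&:=\begin{bmatrix}
 b_1(\w)f(x_1(0))+c_1(\w)\,g(x_2(-\tau(x(0))))+I_1(\w)\\[.1cm]
 b_2(\w)f(x_1(-\tau(x(0))))+c_2(\w)\,g(x_2(0))+I_2(\w)
 \end{bmatrix},\\
 G(\w,x)&:=-\diag(a_1(\w),a_2(\w))\,x(0)+H(\w,x)\,.
\end{align*}
Then \eqref{3.model0} is the case $\w=l_0$ of the family
\begin{equation}\label{3.model}
 \dot y(t)=G(\wt,y_t)\,,\qquad t\ge0\,,\quad\w\in\W\,.
\end{equation}
The map $G$ is continuous on $\W\times C$, and there is $m\ge1$ such that
$|H|\le m$ and $\delta\le a_i\le m$ for $i=1,2$.

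Given $c>0$, let $\ell_c$ be a Lipschitz constant for $\tau$ on the disk
$\{z\in\R^2\,|\;|z|\le c\}$. If $x,\bar x\in B_c$, then
\[
 |x(-\tau(x(0)))-\bar x(-\tau(\bar x(0)))|
 \le c\,\ell_c\,|x(0)-\bar x(0)|+\n{x-\bar x}_C\,.
\]
Now, $G$ is linear in the bounded vector $\w(0)$, and $f$ and $g$ are bounded
and Lipschitz. Hence there is $M_c\ge1$ such that
\begin{equation}\label{3.lipG}
 |G(\w,x)-G(\bar\w,\bar x)|\le M_c\big(|\w(0)-\bar\w(0)|+\n{x-\bar x}_C\big)
\end{equation}
for all $(\w,x)$ and $(\bar\w,\bar x)$ in $\W\times B_c$.

\begin{prop}\label{3.flow}
Assume Hypotheses~\ref{3.hipos}.
\begin{itemize}
\item[(i)] For each $(\w,x)\in\W\times X$, equation \eqref{3.model} has a
unique solution $y$ on $[-r,\infty)$ with $y_0=x$, and $u(t,\w,x):=y_t$
defines a skew-product semiflow $\zeta$ on $\W\times X$.
\item[(ii)] There is $\rho>0$ such that $\W\times B_\rho$ is absorbing.
\item[(iii)] For each $c>0$ there is $L=L(c)\ge1$ such that
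\[
 \n{u(t,\w,x)-u(t,\bar\w,\bar x)}\le
 L\,e^{Lt}\Big(\max_{[0,t]}|\w-\bar\w|+\n{x-\bar x}\Big)
\]
for $t\ge0$ and $(\w,x),(\bar\w,\bar x)\in\W\times B_c$. If $t\ge r$, this
remains true with $\n{x-\bar x}_C$ in place of $\n{x-\bar x}$.
\end{itemize}
\end{prop}
\begin{proof}
Take $(\w,x)\in\W\times B_c$, and let $y$ be any noncontinuable solution with
$y_0=x$; there is one by Theorem \ref{2.peano}. Since $a_i\ge\delta$, the
variation of constants formula gives the first of the bounds
\[
 |y(t)|\le c\,e^{-\delta t}+m/\delta\,,\qquad |\dot y(t)|\le m\,(|y(t)|+1)
\]
for $t\in[0,\gamma)$, and the equation gives the second one. Therefore
$\gamma=\infty$, and
\begin{equation}\label{3.bounds}
 y_t\in B_{c'}\;\text{ for }t\ge0\,,\qquad
 y_t\in B_\rho\;\text{ for }t\ge r+\delta^{-1}\ln(1+c)\,,
\end{equation}
where $c':=m\,(c+1+m/\delta)$ and $\rho:=m\,(2+m/\delta)$.

Let $\bar y$ be any noncontinuable solution for
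$(\bar\w,\bar x)\in\W\times B_c$. We set $L:=M_{c'}$, fix $t\ge0$, and define
\[
 v(s):=\max_{[0,t]}|\w-\bar\w|+\max_{[-r,s]}|y-\bar y|
 \qquad\text{for }s\in[0,t]\,.
\]
By \eqref{3.lipG}, $|\dot y(s)-\dot{\bar y}(s)|\le L\,v(s)$. Hence
$v(s)\le v(0)+L\int_0^s v$, and Gronwall's lemma yields $v(s)\le e^{Ls}v(0)$.
So, on $[0,t]$, both $|y-\bar y|$ and $|\dot y-\dot{\bar y}|$ are at most
\[
 L\,e^{Lt}\,v(0)=L\,e^{Lt}\Big(\max_{[0,t]}|\w-\bar\w|+\n{x-\bar x}_C\Big)\,.
\]
On $[-r,0]$, which matters for $\n{y_t-\bar y_t}$ only if $t<r$, both are at
most $\n{x-\bar x}$ almost everywhere.

The choice $(\bar\w,\bar x)=(\w,x)$ proves uniqueness, and hence
$\zeta_{t+s}=\zeta_t\circ\zeta_s$. The general choice proves (iii), and hence
the continuity of each $\zeta_t$. This gives (i), and (ii) follows from
\eqref{3.bounds}.
\end{proof}

\subsection{Existence of the global attractor}
The next result is Theorem 3.2 of \cite{emno}.

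\begin{teor}\label{3.att}
Under Hypotheses~\ref{3.hipos}, the semiflow $\zeta$ is bounded dissipative
and has a global attractor $\mA$, which is connected.
\end{teor}
\begin{proof}
Proposition \ref{3.flow}(ii) gives the bounded dissipativity. The ball
$B_\rho$ is convex and closed in $C$, and it is compact in $C$ by the
Arzel\`a--Ascoli theorem. By the last assertion of Proposition
\ref{3.flow}(iii), $\zeta_r$ is continuous from
$\W\times(B_\rho,\n{\cdot}_C)$ to $\W\times X$. Therefore
\[
 \mK:=\zeta_r(\W\times B_\rho)
\]
is compact and connected. It is also absorbing, since each $\zeta_s$ takes
absorbing sets to absorbing sets. In particular, there is $T>0$ with
$\zeta_t(\mK)\subseteq\mK$ for all $t\ge T$.

The sets $\mK_n:=\zeta_{nT}(\mK)$ thus form a decreasing sequence of compact
connected absorbing sets. By Remark \ref{2.notas}.2, $\mA:=\bigcap_n\mK_n$ is
nonempty, compact and connected, and each of its neighborhoods contains some
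$\mK_n$. So $\mA$ attracts bounded sets. Finally, if $t\in[0,T]$, then
$2T-t\ge T$ and $T+t\ge T$, so that
\[
 \mK_{n+3}\subseteq\zeta_t(\mK_{n+1})\subseteq\mK_n\,.
\]
Hence $\zeta_t(\mA)=\bigcap_n\zeta_t(\mK_{n+1})=\mA$ for $t\in[0,T]$, and by
iteration for all $t\ge0$.
\end{proof}

A nonempty closed positively invariant set meets each of the absorbing sets
$\mK_n$. So, by compactness,
\begin{equation}\label{3.meets}
 \text{every nonempty closed positively invariant set meets $\mA$}\,.
\end{equation}

\subsection{The shape of the global attractor}
We measure how far a set is from being a graph by the size of its sections.

\begin{defi}
The {\em width\/} of $\mV\subseteq\W\times X$ is
\[
 \wid\mV:=\sup\{\n{x-\bar x}\,|\;(\w,x),(\w,\bar x)\in\mV\}\in[0,\infty]\,.
\]
The set $\mV$ {\em collapses\/} if $\lim_{t\to\infty}\wid\zeta_t(\mV)=0$.
\end{defi}
Since $\w\mapsto\wt$ is injective,
\begin{equation}\label{3.width}
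 \wid\zeta_t(\mV)=
 \sup\{\n{u(t,\w,x)-u(t,\w,\bar x)}\,|\;(\w,x),(\w,\bar x)\in\mV\}\,.
\end{equation}
And since $\zeta_{t+s}=\zeta_t\circ\zeta_s$,
\begin{equation}\label{3.back}
 \text{if $\mV$ collapses and $\zeta_s(\mU)\subseteq\mV$ for some $s\ge0$,
 then $\mU$ collapses}\,.
\end{equation}

\begin{prop}\label{3.collapse}
Assume Hypotheses~\ref{3.hipos}, and let every minimal set be exponentially
stable. Then,
\begin{itemize}
\item[(i)] each minimal set meets a collapsing open set;
\item[(ii)] the collapsing open sets cover $\W\times X$;
\item[(iii)] each bounded set collapses.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $\mM$ be minimal, with constants $\delta_0$, $k$, $\alpha$ as in
Definition \ref{2.stable}. Cover its projection on $X$ by closed balls
$D_1,\ldots,D_p$ of radius $\delta_0/4$. The sets
\[
 \W_j:=\{\w\in\W\,|\;\mM_\w\cap D_j\ne\emptyset\}
\]
are closed, being the projections of the compact sets $\mM\cap(\W\times D_j)$,
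and they cover $\W$ by Remark \ref{2.notas}.1. A finite union of nowhere dense
sets is nowhere dense, so some $\W_j$ contains a nonempty open set $U$.

Let $V$ be the open ball of radius $\delta_0/2$ concentric with $D_j$. For
each $\w\in U$ there is $x_\w\in\mM_\w\cap V$; in particular, $U\times V$
meets $\mM$. Every $x\in V$ satisfies $\n{x-x_\w}<\delta_0$, and hence
$\n{u(t,\w,x)-u(t,\w,x_\w)}\le k\,\delta_0\,e^{-\alpha t}$. By
\eqref{3.width},
\[
 \wid\zeta_t(U\times V)\le2\,k\,\delta_0\,e^{-\alpha t}\,,
\]
so that $U\times V$ collapses.
\smallskip

(ii) Let $\mN$ be the closed set of the points which lie in no collapsing open
set. If $\zeta_s(\w,x)$ lies in a collapsing open set $\mV$, then $(\w,x)$
lies in the open set $\zeta_s^{-1}(\mV)$, which collapses by \eqref{3.back}.
Thus $\mN$ is positively invariant. If it were nonempty, then the compact
positively invariant set $\mN\cap\mA$ would be nonempty by \eqref{3.meets},
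and so it would contain a minimal set. This contradicts (i).
\smallskip

(iii) By \eqref{3.back}, it suffices to show that the compact absorbing set
$\mK$ of the proof of Theorem \ref{3.att} collapses. The union of segments
\[
 \mL:=\{(\w,(1-s)\,x+s\,\bar x)\,|\;(\w,x),(\w,\bar x)\in\mK\,,\;s\in[0,1]\}
\]
is compact, as a continuous image of a closed subset of
$\mK\times\mK\times[0,1]$. By (ii), it is covered by finitely many collapsing
open sets $\mV_1,\ldots,\mV_q$. Let $\lambda>0$ be a Lebesgue number of this
cover: any two points of $\mL$ at distance less than $\lambda$ lie in a common
$\mV_i$. Fix an integer $N>(\wid\mK)/\lambda$.

Given $(\w,x)$ and $(\w,\bar x)$ in $\mK$, divide the segment joining them
into $N$ equal pieces. The two endpoints of each piece lie over $\w$ and in a
common $\mV_i$. So \eqref{3.width} and the triangle inequality yield
\[
 \wid\zeta_t(\mK)\le N\max_{1\le i\le q}\wid\zeta_t(\mV_i)\,,
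\]
and the right-hand side tends to $0$ as $t\to\infty$.
\end{proof}

We can now deduce Theorem 3.7 of \cite{emno}.

\begin{teor}\label{3.copy}
Assume Hypotheses~\ref{3.hipos}, and let every minimal set be exponentially
stable. Then the global attractor $\mA$ has the following properties.
\begin{itemize}
\item[(i)] It is a minimal set, the only one in $\W\times X$. The restriction
of $\zeta$ to $\mA$ is continuous and admits a flow extension.
\item[(ii)] It is a copy of the base: $\mA=\{(\w,a(\w))\,|\;\w\in\W\}$ for a
continuous map $a\colon\W\to X$.
\item[(iii)] There is $\beta>0$ such that, for each $c>0$ and a suitable
$k_c\ge1$,
\[
 \n{u(t,\w,x)-a(\wt)}\le k_c\,e^{-\beta t}\,\n{x-a(\w)}
\]
for all $t\ge0$, $\w\in\W$ and $x\in B_c$.
\end{itemize}
\end{teor}
\begin{proof}
(i) and (ii). The set $\mA$ is invariant, and it collapses by Proposition
\ref{3.collapse}(iii). Hence
\[
 \wid\mA=\lim_{t\to\infty}\wid\zeta_t(\mA)=0\,.
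\]
Its sections are nonempty by Remark \ref{2.notas}.1, so each $\mA_\w$ is a
single point $a(\w)$. The projection $\mA\to\W$ is then a continuous bijection
between compact metric spaces, and hence a homeomorphism. So $a$ is
continuous, which proves (ii).

By invariance, $\zeta_t(\w,a(\w))=(\wt,a(\wt))$ for $t\ge0$. The right-hand
side, taken for all $t\in\R$, is a continuous flow on $\mA$. Its positive
semiorbits are dense in $\mA$, since those of $\W$ are dense in $\W$. Thus
$\mA$ is minimal. Any minimal set $\mM$ meets $\mA$ by \eqref{3.meets}, so
that $\mM=\mM\cap\mA=\mA$. This proves (i).
\smallskip

(iii) Being minimal, $\mA$ is exponentially stable, with constants $\delta_0$,
$k$ and $\beta:=\alpha$. We may increase $c$ so that
$\mA\subseteq\W\times B_c$. Let $L=L(c)$ be given by Proposition
\ref{3.flow}(iii), and use Proposition \ref{3.collapse}(iii) to choose
$t_c\ge0$ with $\wid\zeta_{t_c}(\W\times B_c)<\delta_0$. For
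$(\w,x)\in\W\times B_c$ we set
\[
 d(t):=\n{u(t,\w,x)-a(\wt)}=\n{u(t,\w,x)-u(t,\w,a(\w))}\,.
\]
Then $d(t)\le L\,e^{Lt_c}\,d(0)$ for $t\in[0,t_c]$. Since $d(t_c)<\delta_0$,
the exponential stability of $\mA$ gives
$d(t)\le k\,e^{-\beta(t-t_c)}\,d(t_c)$ for $t\ge t_c$. Together, these bounds
prove (iii) with $k_c:=k\,L\,e^{(L+\beta)t_c}$.
\end{proof}

\begin{notas}
1.~Almost periodicity has been used only to know that the hull is compact and
minimal. Both theorems therefore hold for any continuous map $l_0$ with such a
hull, if the rest of Hypotheses \ref{3.hipos} is kept.

2.~In the proof of Theorem \ref{3.copy}(i) and (ii), exponential stability
enters only through Proposition \ref{3.collapse}(i). Conversely, if $\mA$ is
the graph of a continuous map $a$, then the attraction property and the
uniform continuity of $a$ show that every bounded set collapses. So, under
Hypotheses \ref{3.hipos} alone, $\mA$ is a copy of the base if and only if
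each minimal set meets a collapsing open set.
\end{notas}

\end{document}
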